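\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ii}{\mathrm i}
\newcommand{\SL}{S_{\rm L}^0}

\title{The Schwarzian variation of the Liouville anomaly:\\ a proof by straightening the vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu and Xu showed that, in genus zero, the holomorphic variation of the Liouville
anomaly along a vector field is a Schwarzian boundary integral plus a zero-mode
term. We give a simpler proof. The formula is additive in the vector field, so one
may assume that the field has no zeros and use its flow as a coordinate. The flow
becomes a translation, and the variation becomes the integral of the derivative of a
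square. Both boundary terms are then read off from the chain rule for the Schwarzian
derivative. The same proof works in every genus.
\end{abstract}

\tableofcontents

\section{Introduction}

In Segal's description of conformal field theory, a surface with parametrized boundary
is assigned an amplitude. For Liouville theory these amplitudes were constructed by
Guillarmou--Kupiainen--Rhodes--Vargas~\cite{GKRV}.
Baverez--Guillarmou--Kupiainen--Rhodes~\cite{BGKR} differentiated them with respect to
the boundary parametrizations. The derivative consists of Virasoro operators and a
scalar, which involves the variation of the anomaly functional $\SL$.
Wu and Xu~\cite{WX} evaluated this scalar and used the result in their derivation of
the local Ward identities.

\medskip
\textbf{1. The Schwarzian formula.}
Let $(\Sigma,g,\boldsymbol\zeta)$ be an admissible surface with incoming boundary, and
let $(\widehat\Sigma,\widehat g)$ be its filling. The definitions are recalled in
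Section~\ref{sec:prelim}. A vector field $v$, holomorphic near $\Sigma$, has a local
flow $f_t^v$. Write
\[
 \SL(\Sigma_t^v):=\SL\bigl(f_t^v(\Sigma),(f_t^v)_*g,\widehat g\bigr),
 \qquad
 \Lambda(v):=\frac12\Bigl(\partial_t\SL(\Sigma_t^v)
 -\ii\,\partial_t\SL(\Sigma_t^{\ii v})\Bigr)\Big|_{t=0},
\]
and expand $v$ on the $k$-th boundary circle as
\begin{equation}\label{eq:modes}
 \zeta_k^*v=Y_k(w)\,\partial_w,
 \qquad
 Y_k(w)=-\sum_{n\in\mathbb Z}[v_k]_n\,w^{n+1}.
\end{equation}

\begin{theorem}[Wu--Xu {\cite[Theorem~1.1]{WX}}]\label{thm:main}
Suppose that $\Sigma$ has genus zero and $b\geq1$ boundary circles, all incoming, and
identify $\widehat\Sigma$ with $\widehat{\mathbb C}$. For every vector field
$v=v(z)\partial_z$ that is holomorphic on a neighborhood of $\Sigma$,
\begin{equation}\label{eq:main}
 \Lambda(v)-\frac1{24}\sum_{k=1}^b[v_k]_0
 =\frac{\ii}{24\pi}\sum_{k=1}^b\oint_{\partial_k\Sigma}^{\rm in}
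 v(z)\,S_{\zeta_k^{-1}}(z)\,dz,
\end{equation}
where $S$ is the Schwarzian derivative and $\partial_k\Sigma$ is oriented by $\zeta_k$.
\end{theorem}

In~\cite{WX} the field is also assumed to be meromorphic on $\widehat\Sigma$. This
assumption plays no role.

\medskip
\textbf{2. The proof, and earlier work.}
Wu and Xu extend $v$ to a smooth field $V$, write $g=e^{\sigma}|dz|^2$, and introduce
the stress tensor $T_g=\partial_z^2\sigma-\frac12(\partial_z\sigma)^2$. Their key step
is the identity
\[
 (\partial_zV+V\partial_z\sigma)\,\partial_z\partial_{\bar z}\sigma\,dz\wedge d\bar z
 =d\bigl(V\partial_z\partial_{\bar z}\sigma\,d\bar z+VT_g\,dz\bigr)
 +(\partial_{\bar z}V)\,T_g\,dz\wedge d\bar z .
\]
Even for holomorphic $V$, this primitive has to be known in advance and then verified by
cancelling third derivatives of the metric. A calculation of the same kind appears in
Guillarmou--Rhodes--Wu~\cite[Section~9]{GRW}. They also point out that the formula can
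be extracted from the Ward identities of~\cite[Proposition~11.3]{GKRV}.

Our observation is that additivity lets us assume $v=\partial_\tau$ in suitable local
coordinates $\tau$. The identity above is then replaced by
\[
 2A\,\partial_{\bar\tau}A=\partial_{\bar\tau}(A^2).
\]
There is no primitive to find, and neither the stress tensor nor an extension of $v$ is
needed. The two boundary terms of~\eqref{eq:main} come from the changes of coordinate
$z\mapsto w$ and $w\mapsto\log w$. The remaining change $\tau\mapsto z$ contributes
nothing, by Cauchy's theorem.

The original proof is itself short, so the gain lies mainly in removing its
calculation. We share with it the first variation of $\SL$, the use of Stokes' formula,
and the Schwarzian of the logarithm. The auxiliary result~\cite[Theorem~3.1]{WX}, which
concerns fields holomorphic only near the boundary and has $T_g$ in its statement, is
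bypassed and not reproved.

Dividing by a holomorphic vector field in order to make a curvature integrand exact is
the idea behind Bott's residue formula~\cite{Bott} and its use by
Futaki--Morita~\cite{FM}. Our equation~\eqref{eq:square} is a simple instance of it. It
can also be viewed as a Pohozaev identity for translations; see~\cite{GO} for such
identities. For other appearances of the Schwarzian derivative and the Virasoro cocycle
in variations of Liouville-type actions, see~\cite{SW,MP1,MP2}.

\medskip
\textbf{3. Applications.}
The argument extends unchanged to any genus once a projective structure is chosen. For
a field without zeros, it also expresses $\Lambda(v)$ through the boundary modes
$[v_k]_n$ alone.

\medskip
\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes the conventions. Section~\ref{sec:proof} proves
Theorem~\ref{thm:main}. The two applications are in Section~\ref{sec:applications}.

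\section{Preliminaries}\label{sec:prelim}

\subsection{Admissible surfaces}

Let $\Sigma$ be a compact connected Riemann surface whose boundary circles carry
real-analytic parametrizations $\zeta_k:\mathbb T\to\partial_k\Sigma$, $1\leq k\leq b$.
We assume that they are \emph{incoming}: each $\zeta_k$ runs against the boundary
orientation. With $\oint^{\rm in}_{\partial\Sigma}:=\sum_k\oint^{\rm in}_{\partial_k\Sigma}$,
Stokes' formula therefore reads $\int_\Sigma d\eta=-\oint^{\rm in}_{\partial\Sigma}\eta$.

Attaching a unit disk along each $\zeta_k$ produces the \emph{filling}
$\widehat\Sigma$. Near $\partial_k\Sigma$, the map $w=\zeta_k^{-1}$ extends to a
holomorphic coordinate. A smooth conformal metric $g$ is \emph{admissible} if
$g=|dw|^2/|w|^2$ near each boundary circle. The same expression on the attached disks
extends $g$ to a metric $\widehat g$, which is smooth away from their centers.

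\subsection{The anomaly functional}

Let $K_g$ be the scalar curvature and $dv_g$ the area form. If $g=e^\sigma|d\tau|^2$ in
a holomorphic coordinate $\tau=x+\ii y$, then
$K_g\,dv_g=-4\,\partial_\tau\partial_{\bar\tau}\sigma\,dx\wedge dy$. The anomaly
functional is
\[
 \SL(\Sigma,g,e^\omega g):=\frac1{96\pi}\int_\Sigma\bigl(|d\omega|_g^2+2K_g\omega\bigr)\,dv_g .
\]
Since $f_t^v$ is conformal, $(f_t^v)^*\widehat g=e^{\omega_t}g$ on $\Sigma$, with
$\omega_0=0$. Changing variables gives $\SL(\Sigma_t^v)=\SL(\Sigma,g,e^{\omega_t}g)$.
The gradient term is $O(t^2)$, so
\begin{equation}\label{eq:first}
 \partial_t\SL(\Sigma_t^v)\big|_{t=0}
 =\frac1{48\pi}\int_\Sigma \dot\omega^v\,K_g\,dv_g,
 \qquad
 \dot\omega^v:=\partial_t\omega_t\big|_{t=0}.
\end{equation}
Here $\dot\omega^v g$ is the Lie derivative of $g$ along $v+\bar v$. In particular,
$\Lambda(v)$ is additive in $v$.

\subsection{The Schwarzian derivative}

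For a locally injective holomorphic function $F$ of a coordinate $s$, set
\[
 \{F,s\}:=\partial_s\Bigl(\frac{F_{ss}}{F_s}\Bigr)-\frac12\Bigl(\frac{F_{ss}}{F_s}\Bigr)^2 ,
\]
so that $S_{\zeta_k^{-1}}=\{w,z\}$. The Schwarzian of a M\"obius map vanishes, and
$\{\log w,w\}=1/(2w^2)$. If $r$ is a second coordinate, the classical chain
rule~\cite[Chapter~II, \S1]{Lehto} states that
\begin{equation}\label{eq:chain}
 \{F,s\}\,ds^2=\{F,r\}\,dr^2+\{r,s\}\,ds^2 .
\end{equation}

\section{The Schwarzian variation by straightening}\label{sec:proof}

\paragraph{Setup.}
By~\eqref{eq:chain}, the one-form $v\,\{w,z\}\,dz$ is unaffected by a M\"obius change
of $z$. We place $\infty$ inside one of the attached disks, so that $\Sigma$ is a
compact subset of $\mathbb C$.

\begin{proposition}[Fields without zeros]\label{prop:free}
Formula~\eqref{eq:main} holds if $v$ has no zeros on $\Sigma$.
\end{proposition}

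\begin{proof}
The local primitives $\tau=x+\ii y$ of $dz/v(z)$ are coordinates in which
$v=\partial_\tau$, and any two of them differ by a constant. Hence $d\tau$, the function
$\sigma$ given by $\widehat g=e^\sigma|d\tau|^2$, and $A:=\partial_\tau\sigma$ are all
well defined near $\Sigma$. The flows of $v$ and $\ii v$ are $\tau\mapsto\tau+t$ and
$\tau\mapsto\tau+\ii t$. Thus $\dot\omega^v=\partial_x\sigma$ and
$\dot\omega^{\ii v}=\partial_y\sigma$, so that
$\frac12(\dot\omega^v-\ii\dot\omega^{\ii v})=A$. By~\eqref{eq:first} and Stokes'
formula,
\begin{equation}\label{eq:square}
 \Lambda(v)
 =-\frac1{12\pi}\int_\Sigma A\,\partial_{\bar\tau}A\;dx\wedge dy
 =\frac{\ii}{48\pi}\int_\Sigma d\bigl(A^2\,d\tau\bigr)
 =-\frac{\ii}{48\pi}\oint^{\rm in}_{\partial\Sigma}A^2\,d\tau .
\end{equation}

Near $\partial_k\Sigma$ we have $\widehat g=|du|^2$, where $u$ is any local branch of
$\log w$. So $\sigma=\log|u_\tau|^2$ and $A=u_{\tau\tau}/u_\tau$. Apply the chain
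rule~\eqref{eq:chain} along $\tau\mapsto z\mapsto w\mapsto u$, and contract with $v$:
\begin{equation}\label{eq:three}
 dA-\frac12A^2\,d\tau
 =\{u,\tau\}\,d\tau
 =\frac{Y_k(w)}{2w^2}\,dw+v(z)\{w,z\}\,dz+\{z,\tau\}\,d\tau .
\end{equation}
Now integrate over $\partial_k\Sigma$ and sum over $k$. The form $dA$ is exact. The form
$\{z,\tau\}\,d\tau$ is holomorphic on all of $\Sigma$, so its total boundary integral
vanishes by Cauchy's theorem. By~\eqref{eq:modes}, the first term on the right
integrates to $-\pi\ii\,[v_k]_0$. Therefore
\[
 -\frac12\oint^{\rm in}_{\partial\Sigma}A^2\,d\tau
 =\sum_{k=1}^b\Bigl(-\pi\ii\,[v_k]_0
 +\oint^{\rm in}_{\partial_k\Sigma}v\,S_{\zeta_k^{-1}}\,dz\Bigr).
\]
Multiplying by $\ii/(24\pi)$ and using~\eqref{eq:square} gives~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a constant $c>\max_\Sigma|v(z)|$. Neither $v+c\,\partial_z$ nor $c\,\partial_z$
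vanishes on $\Sigma$, so~\eqref{eq:main} holds for both. Every term of~\eqref{eq:main}
is additive in the vector field, and subtracting gives the formula for $v$.
\end{proof}

\section{Applications}\label{sec:applications}

In this section $\Sigma$ has arbitrary genus and $b\geq1$ incoming boundary circles.

\subsection{Arbitrary genus}

A \emph{projective structure} is a holomorphic atlas with M\"obius transition maps. The
uniformization of $\widehat\Sigma$ provides one. By~\eqref{eq:chain}, the one-form
$v\,\{w,z\}\,dz$ is the same in all charts $z$ of such an atlas.

\begin{corollary}[Schwarzian variation in any genus]
Fix any projective structure on a neighborhood of $\Sigma$, and let $z$ denote its
charts. Then~\eqref{eq:main} holds for every vector field $v$ holomorphic near $\Sigma$.
\end{corollary}

\begin{proof}
The form $\{z,\tau\}\,d\tau$ is also independent of the projective chart, so it is again
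a holomorphic one-form on $\Sigma$. The proof of Proposition~\ref{prop:free} thus
applies word for word. Every holomorphic line bundle on a non-compact Riemann surface is
trivial~\cite[\S30]{Forster}. Hence a small neighborhood of $\Sigma$ carries a
holomorphic vector field $e$ without zeros. Take $c>\max_\Sigma|v/e|$ and write
$v=(v+ce)-ce$.
\end{proof}

\subsection{A formula in the boundary modes}

For a field without zeros, no projective structure is needed.

\begin{corollary}[Boundary-mode formula]
If $v$ is holomorphic near $\Sigma$ and has no zeros on $\Sigma$, then
\[
 \Lambda(v)-\frac1{24}\sum_{k=1}^b[v_k]_0
 =-\frac{\ii}{48\pi}\sum_{k=1}^b\oint_{|w|=1}\frac{Y_k'(w)^2}{Y_k(w)}\,dw .
\]
\end{corollary}

\begin{proof}
Equation~\eqref{eq:square} holds in any genus. Near $\partial_k\Sigma$ we have
$d\tau=dw/Y_k$ and $u_\tau=Y_k/w$, so $A=Y_k'-Y_k/w$. It follows that
\[
 A^2\,d\tau=\frac{(Y_k')^2}{Y_k}\,dw-\frac{Y_k}{w^2}\,dw-2\,d\Bigl(\frac{Y_k}{w}\Bigr).
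\]
Insert this in~\eqref{eq:square} and use
$\oint_{|w|=1}Y_k\,w^{-2}\,dw=-2\pi\ii\,[v_k]_0$.
\end{proof}

\end{document}
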